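\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{noitemsep}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem*{thrmprime}{Theorem 3$'$}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{deef}{Definition}[section]
\newtheorem{remk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\wick}[1]{{:}#1{:}}
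\newcommand{\detz}{\det\nolimits_{\zeta}}
\newcommand{\detf}{\det\nolimits_{\mathrm{Fr}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PI}{PI}
\DeclareMathOperator{\Exp}{Exp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of the Segal Axioms for $P(\phi)_2$,\\
and of their Consequences for Periodic Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Pickrell and Lin that
the $P(\phi)_2$ model on Riemannian surfaces with geodesic boundary satisfies
Segal's axioms, with the exact normalisation by zeta determinants. The proof
rests on one elementary estimate, which compares the energy of a harmonic
extension with the energy on a flat half-cylinder, uniformly in the mass. No
pseudodifferential calculus is used, and the gluing formula for determinants is
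derived from that estimate instead of being quoted. Locality of the interaction
is reduced to the semigroup law of the heat flow on polynomials. The amplitudes
come out as continuous functions of the boundary field, and sewing holds at
every boundary value. The free energy of cyclic covers and the mass gap on
periodic surfaces follow.
\end{abstract}

\tableofcontents

\section{Introduction}

Segal \cite{Segal} describes a two-dimensional quantum field theory by attaching
Hilbert spaces to circles and vectors, the \textsf{amplitudes}, to surfaces with
boundary. Sewing two boundary circles together must contract the corresponding
tensor factors. Formally, the amplitude of a surface $\Omega$ is the functional
integral
\begin{equation}\label{eq-heu}
 \int_{\phi|_{\partial\Omega}=\varphi}
 \exp\Big(-\int_\Omega \tfrac12|\nabla\phi|^2+\tfrac12m^2\phi^2+P(\phi)\Big)
 [\mathcal L\phi]
\end{equation}
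against a fictitious Lebesgue measure $[\mathcal L\phi]$, and the sewing rule is
Fubini's theorem. For $m>0$ and a polynomial $P$ bounded from below, this was
made rigorous by Pickrell \cite{Pickrell} and by Lin \cite{Lin}. Our aim is a
proof that stays close to the formal argument. We begin with the
finite-dimensional case, which shows what has to be checked.

\subsection{Example of a Finite Spin System Cut Open}

Give a configuration $\sigma\in\R^V$, with $V$ finite, the weight
$\exp(-\frac12\ip{\sigma,L\sigma}-\sum_xP(\sigma_x))$, where $L$ is a positive
definite matrix. Choose a cut $\Sigma\subset V$. Write $\sigma=\sigma_0+T\eta$,
where $\eta=\sigma|_\Sigma$ and $T\eta$ is the extension of $\eta$ of least
energy. If $L_0$ is the block of $L$ indexed by $V\setminus\Sigma$ and $R=T^*LT$,
then
\begin{equation}\label{eq-schur}
 \ip{\sigma,L\sigma}=\ip{\sigma_0,L_0\sigma_0}+\ip{\eta,R\eta},
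 \qquad \det L=\det L_0\,\det R .
\end{equation}
Integration over $\sigma_0$ gives the amplitude of the cut system. Integration
over $\eta$ then sews it up again.

On a surface the first identity in \eqref{eq-schur} survives as an orthogonal
decomposition. Lebesgue measure in $\eta$ is replaced by the Gaussian measure
with covariance $(2D)^{-1}$, where $D=(\Delta_\Sigma+m^2)^{1/2}$. Three points
then need proof: that $R$ is close to $2D$, that the second identity holds for
regularised determinants, and that the renormalised interaction is not affected
by the cut. These are lemma \ref{lem-cyl}, proposition \ref{prop-det} and
proposition \ref{prop-local}.

\subsection{Main Results}

We follow the order of \cite{Lin} and state two applications before the main
result, theorem \ref{thm-segal}. Let $M$ be a closed connected Riemannian
surface, and cut it along a non-separating simple closed geodesic to get a
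surface $\Omega$. An infinite chain of copies of $\Omega$ is a $\mathbb Z$-cover
$M_\infty$ of $M$, and a closed chain of $N$ copies is a cyclic cover $M_N$. Let
$Z_{M_N}$ be the $P(\phi)_2$ partition function of $M_N$.

\begin{thrm}[free energy]\label{thm-free}
There is $\alpha\in(0,1)$ such that $Z_{M_N}=\lambda_0^N(1+O(\alpha^N))$, where
$\lambda_0>0$ is the leading eigenvalue of the transfer operator $U_\Omega$. In
particular $N^{-1}\log Z_{M_N}\to\log\lambda_0$.
\end{thrm}

\begin{thrm}[mass gap]\label{thm-gap}
For a bounded observable $F$ with compact support in $M_\infty$, the $P(\phi)_2$
expectation on $M_N$ has a limit $\E_\infty[F]$ as $N\to\infty$. If $F_1,F_2$ are
two such observables and $F_2^{(k)}$ is the translate of $F_2$ by $k$ periods,
then
\[
 \E_\infty[F_1F_2^{(k)}]=\E_\infty[F_1]\,\E_\infty[F_2]+O(\alpha^k).
\]
If $\Omega$ has a reflection exchanging its two ends, this estimate extends to
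compactly supported observables in $L^2(\E_\infty)$.
\end{thrm}

\begin{thrm}[Segal axioms, short statement]\label{thm-segal}
Every closed Riemannian $1$-manifold $\Sigma$ has a finite measure
$\widehat\mu_\Sigma$ on $\mathcal D'(\Sigma)$, and every compact surface $\Omega$
with geodesic boundary has an amplitude
$\A_\Omega\in L^2(\widehat\mu_{\partial\Omega})$, such that the following holds.
Disjoint unions go to tensor products, the amplitude of a closed surface is its
$P(\phi)_2$ partition function, and
\[
 \int\A_\Omega(\varphi,\varphi,\psi)\dd\widehat\mu_\Sigma(\varphi)
 =\A_{\Omega/\rho}(\psi)
\]
whenever a smooth surface $\Omega/\rho$ is obtained by sewing two copies of
$\Sigma$ in $\partial\Omega$. The measures, amplitudes and partition functions
are those of \cite{Lin}.
\end{thrm}

The precise form is theorem 3$'$ in subsection \ref{sec-statement}.

\begin{remk}
The $L^2$ case of theorem \ref{thm-gap} is stated in \cite{Lin} without a
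reflection. The argument in \cite[\S7.3]{Lin} uses that $U_\Omega$ is
self-adjoint, which the reflection assumed in \cite[\S7.4]{Lin} guarantees.
Without a reflection we claim only the bounded case. Theorems \ref{thm-free} and
\ref{thm-segal} need no symmetry.
\end{remk}

\subsection{Earlier Work, Simplifications, Organisation}

Pickrell \cite{Pickrell} defined the amplitude as a half-density obtained from the
doubled surface, and proved the composition law and the trace formula for
cobordisms that factorise. Lin \cite{Lin,LinThesis} proved the version treated
here by conditioning the free field in two different orders, and gave a detailed
proof of locality. Both proofs treat the Dirichlet-to-Neumann map as a
pseudodifferential operator, and both quote the gluing formula of Burghelea,
Friedlander and Kappeler \cite{BFK}. Lin also quotes a finer symbol comparison
\cite{KMW} and a product formula for zeta determinants \cite{KV}. Related
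theorems are known for the free field \cite{Kandel}, in perturbation theory
\cite{KMW}, for Liouville theory \cite{GKRV}, and for $\phi^4_3$ on cylinders
\cite{BG}.

We use none of these results. The proof is shorter for \textbf{four reasons}.
\begin{enumerate}[(1)]
\item Near a geodesic the metric is flat up to $O(t^2)$, where $t$ is the distance
to the geodesic. Using the flat solution as a trial function then gives all that
we need about the Dirichlet-to-Neumann map (lemma \ref{lem-cyl}).
\item That estimate is uniform in the mass, so the Fredholm determinant arising
in the sewing integral tends to $1$ as $m\to\infty$. Differentiating a finite
Gram determinant in $m^2$ then identifies it exactly (proposition \ref{prop-det}).
\item The interaction is characterised by its expectations against Wick
exponentials. This characterisation mentions no regulator, and it gives locality
in a few lines (proposition \ref{prop-local}). No regulators have to be compared.
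\item The amplitude is a continuous function given by an explicit formula. A
single translation of the integration variable proves all cases of sewing
together, without auxiliary doubles or conditional densities (proposition
\ref{prop-sew}).
\end{enumerate}
The outside input consists of the textbook facts stated in appendix \ref{app}.

\paragraph{Borrowed ideas.}
Formula \eqref{eq-amp} is the massive analogue of the definition in \cite{GKRV},
and it appears in \cite[\S6.3]{Lin} as an identity valid almost everywhere. The
local Wick ordering is that of \cite{Pickrell}. The Markov decomposition is
Nelson's \cite{Nel73}; see \cite{Dimock} for manifolds. Proposition
\ref{prop-nelson} is Nelson's argument \cite{Nel66} with variable coefficients,
as in \cite[\S8.6]{GJ}, and testing against Wick exponentials is the familiar
$S$-transform \cite{Janson}. Differentiating in a spectral parameter and fixing
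the constant at infinity is the strategy of \cite{BFK}; see also
\cite{Forman,Carron}, and \cite{Kalvin} for a relative formula with Fredholm
determinants. Comparisons of the Dirichlet-to-Neumann map with the boundary
Laplacian that avoid symbols go back to H\"ormander; see \cite{GKLP}.

\paragraph{Organisation.}
Section \ref{sec-gauss} introduces the Gaussian fields and section
\ref{sec-nelson} the interaction. Section \ref{sec-cyl} contains the energy
estimate. Section \ref{sec-markov} describes how the field, the interaction and
the determinant behave under cutting. Theorem \ref{thm-segal} is proved in
section \ref{sec-segal}, and theorems \ref{thm-free} and \ref{thm-gap} in section
\ref{sec-cover}.

\subsection{Notations}

All functions are real, and $\ip{\cdot,\cdot}$ is the $L^2$ pairing. Constants
$C$ may depend on the surface, on $m$ and on $P$.
\begin{itemize}
\item $m>0$ is the mass. $P$ is a polynomial bounded from below, of degree $2n$.
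If $P$ is constant we put $n=1$.
\item A \textsf{surface} $\Omega$ is a compact smooth Riemannian surface with
geodesic, possibly empty, boundary. It need not be connected. Its interior is
$\Omega^\circ$.
\item $\En(u,v)=\int_\Omega(\nabla u\cdot\nabla v+m^2uv)$ and $\En(u)=\En(u,u)$
on the Sobolev space $W^1(\Omega)$. The functions with zero boundary values form
$W^1_0(\Omega)$.
\item $\Delta_\Omega\ge0$ is the Dirichlet Laplacian, $L_\Omega=\Delta_\Omega+m^2$
and $G_\Omega=L_\Omega^{-1}$. We identify $G_\Omega$ with its kernel.
\item $\Sigma$ is a finite union of Riemannian circles, and
$D=(\Delta_\Sigma+m^2)^{1/2}$. The real Fourier basis $(e_j)$ of $L^2(\Sigma)$
satisfies $De_j=\omega_je_j$. The space $W^s(\Sigma)$ has norm
$\nrm{\varphi}_s=\nrm{D^s\varphi}_{L^2}$.
\item $\detz A=\exp(-\zeta_A'(0))$, where $\zeta_A(z)=\tr A^{-z}$ is continued to
$z=0$ using (A2). The Fredholm determinant is $\detf$.
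\end{itemize}

\section{Gaussian Fields on Surfaces and Circles}\label{sec-gauss}

\subsection{The Free Field}

Let $(\xi(u))_{u\in W^1_0(\Omega)}$ be the centred Gaussian family with
$\E[\xi(u)\xi(v)]=\En(u,v)$, and put $\Exp(u)=\me^{\xi(u)-\En(u)/2}$. The
\textsf{Gaussian free field} is the family $\phi_\Omega(f)=\xi(G_\Omega f)$,
$f\in L^2(\Omega)$. We also view it as a random distribution on $\Omega^\circ$.
For any $\En$-orthonormal basis $(u_j)$ of $W^1_0(\Omega)$ we have, weakly,
\begin{equation}\label{eq-series}
 \phi_\Omega=\sum_j\xi(u_j)u_j,\qquad G_\Omega=\sum_ju_j\otimes u_j .
\end{equation}
The \textsf{trace} of the field on a union $\Sigma\subset\Omega^\circ$ of disjoint
embedded circles is $\tau_\Sigma\phi_\Omega=\sum_j\xi(u_j)u_j|_\Sigma$. It does
not depend on the basis, since its pairing with $g\in C^\infty(\Sigma)$ is $\xi$
evaluated at the vector that represents the functional
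$u\mapsto\ip{u|_\Sigma,g}$.

\subsection{Boundary Fields}

Let $\mu_\Sigma$ be the centred Gaussian measure on $\mathcal D'(\Sigma)$ with
covariance $(2D)^{-1}$. Its Cameron--Martin space is $W^{1/2}(\Sigma)$ with
squared norm $2\nrm{\cdot}_{1/2}^2$. As in \cite{Lin}, put
\[
 \widehat\mu_\Sigma=\detz(2D)^{-1/2}\mu_\Sigma,\qquad
 \Hi_\Sigma=L^2(\mathcal D'(\Sigma),\widehat\mu_\Sigma).
\]
Let $B_\Sigma$ be the Banach space of distributions for which
\[
 \nrm{\varphi}_B=\nrm{\varphi}_{-1/2}
 +\nrm{\me^{-tD}\varphi}_{L^{4n}(\R_+\times\Sigma)}
\]
is finite. For $\Sigma=\Sigma_1\sqcup\Sigma_2$ both $B_\Sigma$ and
$\widehat\mu_\Sigma$ are products, so
$\Hi_\Sigma=\Hi_{\Sigma_1}\otimes\Hi_{\Sigma_2}$. Also $\Hi_\varnothing=\R$.

\begin{lemm}\label{lem-B}
Trigonometric polynomials are dense in $B_\Sigma$. The measure $\mu_\Sigma$ is
carried by $B_\Sigma$ and has full support there.
\end{lemm}

\begin{proof}
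Rotations of each circle act isometrically and strongly continuously on
$B_\Sigma$, so Fej\'er means converge. Under $\mu_\Sigma$ we have
$\E\nrm{\varphi}_{-1/2}^2=\frac12\sum_j\omega_j^{-2}<\infty$. The variance of
$(\me^{-tD}\varphi)(s)$ is at most $C\sum_j\omega_j^{-1}\me^{-2t\omega_j}$, and
the norm of this sum in $L^{2n}(\mathrm dt)$ is at most
$C\sum_j\omega_j^{-1-1/(2n)}<\infty$. Hence
$\E\nrm{\me^{-tD}\varphi}_{L^{4n}}^{4n}<\infty$. The support is full by (A5),
because the Cameron--Martin space is dense.
\end{proof}

\subsection{Quadratic Perturbations}

The following is the standard change of covariance for Gaussian measures.

\begin{lemm}\label{lem-quad}
Let $q$ be a quadratic form on $W^{-1/2}(\Sigma)$ with
$|q(\varphi)|\le c\nrm{\varphi}_{-1/2}^2$. Assume that
$Q=2\nrm{\cdot}_{1/2}^2+q$ is positive definite on $W^{1/2}(\Sigma)$. Then the
matrix $K_{ij}=q(e_i,e_j)/(2\sqrt{\omega_i\omega_j})$ is trace class, and
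\begin{equation}\label{eq-quad}
 \nrm{K}_{\mathrm{tr}}\le\frac c2\sum_j\omega_j^{-2},\qquad
 \me^{-q/2}\mu_\Sigma=\detf(1+K)^{-1/2}\mu_Q ,
\end{equation}
where $\mu_Q$ is the centred Gaussian measure on $B_\Sigma$ with Cameron--Martin
space $(W^{1/2}(\Sigma),Q)$.
\end{lemm}

\begin{proof}
We have $q(\varphi)=\ip{D^{-1/2}\varphi,AD^{-1/2}\varphi}$ with $A$ symmetric and
$\nrm A\le c$. So $K=\frac12D^{-1}AD^{-1}$, which gives the trace bound.

Diagonalise $K$. This gives a basis $(v_j)$ of $W^{1/2}(\Sigma)$, orthonormal for
$2\nrm{\cdot}_{1/2}^2$, with $q(v_i,v_j)=\kappa_j\delta_{ij}$, $\kappa_j>-1$ and
$\sum|\kappa_j|<\infty$. By (A5), $\mu_\Sigma$ is the law of a series
$\varphi=\sum y_jv_j$ converging in $B_\Sigma$, with independent standard normal
$y_j$. By continuity, $q(\varphi)=\sum\kappa_jy_j^2$. By Kakutani's theorem, the
density
\[
 \prod_j(1+\kappa_j)^{1/2}\me^{-\kappa_jy_j^2/2}=\detf(1+K)^{1/2}\me^{-q(\varphi)/2}
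\]
turns the $y_j$ into independent centred normal variables of variances
$(1+\kappa_j)^{-1}$. The resulting law of $\varphi$ is $\mu_Q$.
\end{proof}

\section{Nelson's Argument with a Background Field}\label{sec-nelson}

For $c\in\R$ let $P_c=\me^{\frac c2\partial^2}P$, which is again a polynomial. If
$Y$ is a centred Gaussian variable of variance $v$ and $y\in\R$, then
\begin{gather}
 \E P_c(y+Y)=P_{c+v}(y),\qquad
 P_{c-v}(y+Y)=\sum_k\frac{P_c^{(k)}(y)}{k!}\wick{Y^k},\label{eq-flow}\\
 P_c(y)\ge-C(1+|c|^n).\label{eq-lower}
\end{gather}
The first identity is the semigroup law, and the second is Taylor's formula
together with the definition of Wick powers. Inequality \eqref{eq-lower} follows
from Young's inequality: apart from its leading term, $P_c(y)$ consists of
monomials $y^ic^j$ with $i<2n$ and $i+2j\le2n$.

\subsection{Construction of the Interaction}

\begin{lemm}\label{lem-tadpole}
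For $x\in\Omega^\circ$ the limit
$\gamma_\Omega(x)=\lim_{y\to x}\big(G_\Omega(x,y)+\frac1{2\pi}\log(m\,d(x,y))\big)$
exists, and $\gamma_\Omega\in L^{2n}(\Omega)$.
\end{lemm}

\begin{proof}
We may assume that $\Omega$ is connected. If it is closed, this is (A1).
Otherwise extend the metric smoothly to a closed surface $M\supset\Omega$. The
function $G_M(x,\cdot)-G_\Omega(x,\cdot)$ is annihilated by $\Delta+m^2$ in
$\Omega^\circ$, so it is smooth there. Its boundary values are those of
$G_M(x,\cdot)$. By (A1) and the maximum principle it is bounded by
$C(1+|\log d(x,\partial\Omega)|)$. Subtracting its value at $x$ from
$\gamma_M(x)$ gives $\gamma_\Omega(x)$.
\end{proof}

In the rest of this section we often omit the subscript $\Omega$. Let $p_t$ be the
kernel of $\me^{-tL}$, and put $G_\eps=\int_\eps^\infty p_t\dd t$ and
$\phi_\eps=\me^{-\eps L}\phi$. Then
$\E[\phi_\eps(x)\phi_\delta(y)]=G_{\eps+\delta}(x,y)$. For a \textsf{background}
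$h\in L^{4n}(\Omega)$ and $0<\eps\le1$, define
\begin{equation}\label{eq-Seps}
 S_\eps(h)=\int_\Omega P_{\gamma(x)-G_{2\eps}(x,x)}\big(\phi_\eps(x)+h(x)\big)\dd x
 =\sum_{k=0}^{2n}\int_\Omega a_k\,\wick{\phi_\eps^k},
 \qquad a_k=\frac{P_\gamma^{(k)}(h)}{k!}.
\end{equation}

\begin{prop}\label{prop-S}
Put $r=2+\nrm h_{L^{4n}}$. As $\eps\to0$, $S_\eps(h)$ converges in $L^2(\Pb)$ to a
limit $S_\Omega(h)$ that is continuous in $h\in L^{4n}(\Omega)$, and
\begin{equation}\label{eq-rate}
 \nrm{S_\Omega(h)}_{L^2(\Pb)}\le Cr^{2n},\qquad
 \nrm{S_\Omega(h)-S_\eps(h)}_{L^2(\Pb)}\le C_1\eps^{1/(4n)}r^{2n}.
\end{equation}
It is the only square-integrable function of $\xi$ such that
\begin{equation}\label{eq-char}
 \E[S_\Omega(h)\Exp(u)]=\int_\Omega P_{\gamma_\Omega}(h+u)
 \qquad\text{for all }u\in W^1_0(\Omega).
\end{equation}
\end{prop}

\begin{proof}
By H\"older's inequality and lemma \ref{lem-tadpole}, $a_k\in L^2(\Omega)$ depends
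continuously on $h$, and $\nrm{a_k}_{L^2}\le Cr^{2n}$.

Fix $1\le k\le2n$. Interpolation between the two bounds in (A1) gives
$\nrm{p_t(x,\cdot)}_{L^k}\le Ct^{1/k-1}\me^{-m^2t/2}$. Integrating in $t$, we get
$\nrm{G(x,\cdot)}_{L^k}\le C$ and
$\nrm{(G-G_{2\eps})(x,\cdot)}_{L^k}\le C\eps^{1/k}$, uniformly in $x$. Since
$0\le G_{2\eps}\le G$ pointwise, H\"older's inequality gives
\[
 \int G(x,y)^k\dd y\le C,\qquad
 \int\big(G(x,y)^k-G_{2\eps}(x,y)^k\big)\dd y\le C\eps^{1/k}.
\]
For $a\in L^2(\Omega)$ and $0<\delta\le\eps$, Wick's formula reads
\[
 \E\Big|\int a\,\big(\wick{\phi_\eps^k}-\wick{\phi_\delta^k}\big)\Big|^2
 =k!\iint a(x)a(y)\big(G_{2\eps}^k-2G_{\eps+\delta}^k+G_{2\delta}^k\big)(x,y)\dd x\dd y,
\]
where the powers are pointwise. The kernel in brackets is bounded in absolute
value by $G^k-G_{2\eps}^k$. Using $2|a(x)a(y)|\le a(x)^2+a(y)^2$, we bound the
right side by $C\eps^{1/k}\nrm a_{L^2}^2$. In the same way
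$\E|\int a\,\wick{\phi_\eps^k}|^2\le C\nrm a_{L^2}^2$. This proves convergence,
continuity and \eqref{eq-rate}.

Finally, $\E[\wick{\phi_\eps(x)^k}\Exp(u)]=(\me^{-\eps L}u)(x)^k$ by (A4). Hence
$\E[S_\eps(h)\Exp(u)]=\int P_\gamma(h+\me^{-\eps L}u)$. As $\eps\to0$,
$\me^{-\eps L}u\to u$ in $W^1_0(\Omega)\subset L^{4n}(\Omega)$, which gives
\eqref{eq-char}. Uniqueness holds because the $\Exp(u)$ span a dense subspace.
\end{proof}

By \eqref{eq-rate}, $S_{2^{-j}}(h)$ converges almost surely for each $h$. We take
the version $S_\Omega(h)=\limsup_jS_{2^{-j}}(h)$, which is jointly measurable in
$\phi_\Omega$ and $h$. We may therefore substitute a random background
independent of $\phi_\Omega$.

For a closed surface $M$, the variable $S_M=S_M(0)$ is the locally Wick ordered
interaction $\int_M\wick{P(\phi)}_0$ of \cite{Pickrell} and \cite[\S3.4]{Lin}.
Indeed, \eqref{eq-Seps} with $h=0$ is their formula for it in terms of ordinary
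Wick powers. The \textsf{partition function} is
\begin{equation}\label{eq-Z}
 Z_M=\detz(L_M)^{-1/2}\,\E\,\me^{-S_M}.
\end{equation}

\subsection{Integrability of the Exponential}

\begin{prop}\label{prop-nelson}
We have $\E\,\me^{-2S_\Omega(h)}\le C\exp\big(C\log^n(2+\nrm h_{L^{4n}})\big)$.
The map $h\mapsto\E\,\me^{-S_\Omega(h)}$ is strictly positive and continuous on
$L^{4n}(\Omega)$.
\end{prop}

\begin{proof}
Write $S=S_\Omega(h)$ and $\ell=\log r\ge\log2$, and assume $C_1\ge1$. For an
integer $s\ge2n$, choose $\eps$ so that $C_1\eps^{1/(4n)}r^{2n}=\me^{-s}$. Then
$|\log\eps|\le C(s+\ell)$. By (A1), $0\le G_{2\eps}(x,x)\le C(1+|\log\eps|)$. So
\eqref{eq-lower} and lemma \ref{lem-tadpole} give the sure bound
\[
 S_\eps(h)\ge1-C_2(s+\ell)^n,
\]
with $C_2$ independent of $h$ and $s$. The difference $S-S_\eps(h)$ is an $L^2$
limit of polynomials of degree at most $2n$ in $\xi$. Hypercontractivity (A4)
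with exponent $b=\me^{s/(2n)}\ge2$ yields
\[
 \Pb\big(S<-C_2(s+\ell)^n\big)\le\E|S-S_\eps(h)|^b\le(b^n\me^{-s})^b
 =\me^{-sb/2}\le\exp\big(-\me^{s/(2n)}\big).
\]
Therefore
\[
 \E\,\me^{-2S}\le\me^{2C_2(2n+\ell)^n}
 +\sum_{s\ge2n}\me^{2C_2(s+1+\ell)^n}\exp\big(-\me^{s/(2n)}\big)\le C\me^{C\ell^n}.
\]
Continuity follows from $|\me^{-x}-\me^{-y}|\le|x-y|(\me^{-x}+\me^{-y})$, the
Cauchy--Schwarz inequality and proposition \ref{prop-S}. Positivity holds because
$S$ is almost surely finite.
\end{proof}

\section{Harmonic Extension and the Flat Half-Cylinder}\label{sec-cyl}

For $\varphi\in W^{1/2}(\partial\Omega)$, let $\PI_\Omega\varphi\in W^1(\Omega)$
be the function with boundary values $\varphi$ that is $\En$-orthogonal to
$W^1_0(\Omega)$. It solves $(\Delta+m^2)u=0$ in $\Omega^\circ$. On the flat
half-cylinder $\R_+\times\partial\Omega$ the same problem is solved by
$\me^{-tD}\varphi$, which has energy $\nrm\varphi_{1/2}^2$. We study the difference
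of the two energies,
\begin{equation}\label{eq-q}
 q_\Omega(\varphi)=\En(\PI_\Omega\varphi)-\nrm\varphi_{1/2}^2 .
\end{equation}

\begin{lemm}\label{lem-cyl}
For all $\varphi\in W^{1/2}(\partial\Omega)$,
\[
 |q_\Omega(\varphi)|\le C\nrm\varphi_{-1/2}^2,\qquad
 \nrm{\PI_\Omega\varphi}_{L^{4n}(\Omega)}\le C\nrm\varphi_B .
\]
For each $m_0>0$, the first constant can be chosen independent of $m\ge m_0$.
\end{lemm}

\begin{proof}
In normal coordinates $(t,s)\in[0,\delta)\times\partial\Omega$ the metric is
$\mathrm dt^2+J^2\mathrm ds^2$ with $J(0,s)=1$. The boundary is geodesic, so
$\partial_tJ(0,s)=0$. Fix a smooth function $\chi(t)$ supported in $[0,\delta)$
and equal to $1$ near $0$. Then
\[
 |J-1|+|J^{-1}-1|+|\chi'|\le Ct^2 .
\]
Put $U=\me^{-tD}\varphi$ and $|u|_*^2=u_t^2+u_s^2+m^2u^2$, and let $\En_0$ be the
energy form of the flat half-cylinder. Computing on each Fourier mode,
\begin{equation}\label{eq-modes}
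 \En_0(U,v)=\ip{D\varphi,v|_{t=0}},\qquad
 \iint t^2|U|_*^2\dd t\dd s=\tfrac12\nrm\varphi_{-1/2}^2 .
\end{equation}
For $v\in W^1(\Omega)$, the integrands of $\En(\chi U,v)$ and $\En_0(U,\chi v)$
with respect to $\mathrm dt\,\mathrm ds$ differ by
\[
 (J-1)\chi\,(U_tv_t+m^2Uv)+(J^{-1}-1)\chi\,U_sv_s+\chi'\,(JUv_t-U_tv).
\]
Since $|u|\le|u|_*/m_0$, it follows that
\begin{equation}\label{eq-key}
 \big|\En(\chi U,v)-\ip{D\varphi,v|_{\partial\Omega}}\big|
 \le C\iint_{t<\delta}t^2\,|U|_*\,|v|_*\dd t\dd s,
\end{equation}
with $C$ independent of $m\ge m_0$.

We use \eqref{eq-key} twice. For $v=\chi U$ we have $|v|_*\le C|U|_*$, so by
\eqref{eq-modes}
\[
 \big|\En(\chi U)-\nrm\varphi_{1/2}^2\big|\le C\nrm\varphi_{-1/2}^2 .
\]
For $v=w:=\chi U-\PI_\Omega\varphi\in W^1_0(\Omega)$ we have
$\En(\chi U,w)=\En(w)$. The Cauchy--Schwarz inequality and $t^4\le\delta^2t^2$
give $\En(w)\le C\nrm\varphi_{-1/2}\En(w)^{1/2}$, that is,
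\[
 \En(w)\le C\nrm\varphi_{-1/2}^2 .
\]
The first bound now follows from $\En(\PI_\Omega\varphi)=\En(\chi U)-\En(w)$. The
second follows from $\PI_\Omega\varphi=\chi U-w$ and the embedding
$W^1(\Omega)\subset L^{4n}(\Omega)$.
\end{proof}

By density, $q_\Omega$ extends continuously to $W^{-1/2}(\partial\Omega)$, and
$\PI_\Omega$ extends to a bounded map $B_{\partial\Omega}\to L^{4n}(\Omega)$. The
extension still solves $(\Delta+m^2)u=0$ in $\Omega^\circ$. By interior regularity
(A3), it is therefore also continuous as a map
$B_{\partial\Omega}\to C^\infty(\Omega^\circ)$.

\section{Cutting along a Geodesic and its Consequences}\label{sec-markov}

Let $\partial\Omega=\Sigma\sqcup\Sigma^*\sqcup\Sigma_0$, where $\Sigma_0$ may be
empty, and identify $\Sigma^*$ with $\Sigma$ by an isometry $\rho$. We say that
$X=\Omega/\rho$ is \textsf{obtained by sewing} if its metric is smooth across the
seam. Then $\partial X=\Sigma_0$ and $L^2(X)=L^2(\Omega)$, and $W^1(X)$ consists of
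the $u\in W^1(\Omega)$ with equal values on $\Sigma$ and $\Sigma^*$. We keep this
setting throughout the section.

\subsection{The Markov Decomposition}

Put $T\eta=\PI_\Omega(\eta,\eta,0)$. If $u\in W^1_0(X)$, then $u-T(u|_\Sigma)$
belongs to $W^1_0(\Omega)$. Thus we have an $\En$-orthogonal decomposition
\begin{equation}\label{eq-split}
 W^1_0(X)=W^1_0(\Omega)\oplus T\big(W^{1/2}(\Sigma)\big).
\end{equation}
By \eqref{eq-q},
\begin{equation}\label{eq-Q}
 Q(\eta):=\En(T\eta)=2\nrm\eta_{1/2}^2+q_\Omega(\eta,\eta,0).
\end{equation}
By lemma \ref{lem-cyl}, lemma \ref{lem-quad} applies to
$q(\eta)=q_\Omega(\eta,\eta,0)$. From now on $K$ and $\mu_Q$ refer to this form.

Let $\xi$ be the Gaussian family defining $\phi_X$, and define $\phi_\Omega$ by
restricting $\xi$ to $W^1_0(\Omega)$.

\begin{lemm}\label{lem-markov}
The field $\eta=\tau_\Sigma\phi_X$ has law $\mu_Q$ and is independent of
$\phi_\Omega$. Moreover,
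\[
 \phi_X=\phi_\Omega+T\eta,\qquad
 \E\big[(T\eta)(x)^2\big]=\gamma_X(x)-\gamma_\Omega(x)\quad(x\in\Omega^\circ).
\]
\end{lemm}

\begin{proof}
Let $(w_j)$ be a $Q$-orthonormal basis of $W^{1/2}(\Sigma)$. By \eqref{eq-split},
the $Tw_j$ together with an orthonormal basis of $W^1_0(\Omega)$ form an
orthonormal basis of $W^1_0(X)$. In this basis $\eta=\sum_j\xi(Tw_j)w_j$, so $\eta$
has law $\mu_Q$ and is independent of $\phi_\Omega$. The series converges in
$B_\Sigma$, where $T$ is continuous, so \eqref{eq-series} gives
$\phi_X=\phi_\Omega+T\eta$.

Hence $T\eta$ has covariance $G_X-G_\Omega$. This covariance is continuous on
$\Omega^\circ\times\Omega^\circ$, because $T:B_\Sigma\to C^\infty(\Omega^\circ)$ is
continuous. On the diagonal it equals $\gamma_X-\gamma_\Omega$, since the distances
of $X$ and $\Omega$ agree near each point of $\Omega^\circ$.
\end{proof}

\subsection{Locality of the Interaction}

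\begin{prop}\label{prop-local}
For every $h\in L^{4n}(X)$, almost surely $S_X(h)=S_\Omega(T\eta+h)$.
\end{prop}

\begin{proof}
The right side is square-integrable, by \eqref{eq-rate} and Fernique's theorem.
So it is enough to check \eqref{eq-char} on $X$. Write $u\in W^1_0(X)$ as $u_0+Tb$
according to \eqref{eq-split}. Then $\Exp(u)=\Exp(u_0)\Exp(Tb)$. The first factor
is a function of $\phi_\Omega$. The second is a function of $\eta$, and weighting
by it translates $\eta$ by $b$. We integrate first over $\phi_\Omega$, using
\eqref{eq-char} on $\Omega$, and then over $\eta$, using \eqref{eq-flow} and lemma
\ref{lem-markov}:
\begin{align*}
 \E[S_\Omega(T\eta+h)\Exp(u)]
 &=\E\Big[\Exp(Tb)\int P_{\gamma_\Omega}(h+u_0+T\eta)\Big]\\
 &=\E\int P_{\gamma_\Omega}(h+u+T\eta)=\int P_{\gamma_X}(h+u).\qedhere
\end{align*}
\end{proof}

\subsection{The Determinant Identity}

\begin{prop}\label{prop-det}
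We have $\detz L_X=\detz L_\Omega\cdot\detz(2D)\cdot\detf(1+K)$.
\end{prop}

\begin{proof}
Let $\lambda=m^2$ vary, and put $f(\lambda)=\log\detf(1+K)$. By \eqref{eq-quad} and
the uniformity in lemma \ref{lem-cyl}, we have
$\nrm K_{\mathrm{tr}}\le C\tr(\Delta_\Sigma+\lambda)^{-1}$ for $\lambda\ge1$. So
\begin{equation}\label{eq-infty}
 f(\lambda)\to0\qquad\text{as }\lambda\to\infty .
\end{equation}

\emph{Step 1: finite Gram determinants.} The basis $(e_j)$ does not depend on
$\lambda$. Let $R_N=(\En(Te_i,Te_j))_{i,j\le N}$. By \eqref{eq-Q},
\[
 f_N(\lambda):=\log\det R_N-\sum_{j\le N}\log(2\omega_j)
\]
is the logarithm of the determinant of the upper $N\times N$ block of $1+K$. So
$f_N(\lambda)\to f(\lambda)$ by (A6).

Let primes refer to a second value $\lambda'$ of the parameter. Since
$Te_j-T'e_j\in W^1_0(\Omega)$,
\[
 \En'(T'e_i,T'e_j)-\En(Te_i,Te_j)=(\En'-\En)(Te_i,T'e_j)
 =(\lambda'-\lambda)\ip{Te_i,T'e_j}.
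\]
Also $T'e_j-Te_j=(\lambda-\lambda')G'_\Omega Te_j\to0$ in $L^2$ as
$\lambda'\to\lambda$. Hence $\partial_\lambda R_N=(\ip{Te_i,Te_j})_{i,j\le N}$. Let
$u_1,u_2,\dots$ be obtained from $Te_1,Te_2,\dots$ by the Gram--Schmidt process
for $\En$. Then
\begin{equation}\label{eq-der}
 \partial_\lambda f_N
 =\tr(R_N^{-1}\partial_\lambda R_N)-\frac12\sum_{j\le N}\omega_j^{-2}
 =\sum_{j\le N}\nrm{u_j}_{L^2}^2-\frac12\sum_{j\le N}\omega_j^{-2}.
\end{equation}
By \eqref{eq-series} and \eqref{eq-split}, $G_X-G_\Omega=\sum_ju_j\otimes u_j\ge0$.
So the first sum in \eqref{eq-der} increases to $\tr(G_X-G_\Omega)$.

\emph{Step 2: heat traces.} Let $g_k^X\ge g_k^\Omega$ be the eigenvalues of $G_X$
and $G_\Omega$ in decreasing order. Let $\Pi_N^X$ and $\Pi_N^\Omega$ be the
orthogonal projections onto their first $N$ eigenvectors. Ky Fan's inequality
(A6) gives
\[
 \tr\Pi_N^\Omega(G_X-G_\Omega)\le\sum_{k\le N}(g_k^X-g_k^\Omega)
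 \le\tr\Pi_N^X(G_X-G_\Omega).
\]
Both outer terms tend to $\tr(G_X-G_\Omega)$. Since
$g=\int_0^\infty\me^{-t/g}\dd t$ for $g>0$, Tonelli's theorem gives
\[
 \tr(G_X-G_\Omega)-\frac12\sum_j\omega_j^{-2}
 =\int_0^\infty\theta(t)\me^{-\lambda t}\dd t,\qquad
 \theta(t)=\tr\me^{-t\Delta_X}-\tr\me^{-t\Delta_\Omega}-\tfrac12\tr\me^{-t\Delta_\Sigma}.
\]
The surfaces $X$ and $\Omega$ have the same area and total curvature, and
$|\partial\Omega|=|\partial X|+2|\Sigma|$. So all the explicit terms in (A2)
cancel, and $\theta(t)=O(\sqrt t)$ as $t\to0$. Also $\theta$ is bounded as
$t\to\infty$.

\emph{Step 3: integration in the mass.} Integrate \eqref{eq-der} from $\lambda$ to
$\lambda'$ and let $N\to\infty$, using monotone convergence for each of the two
sums. This gives
$f(\lambda')-f(\lambda)=\int_0^\infty\theta(t)(\me^{-\lambda t}-\me^{-\lambda't})\,\mathrm dt/t$.
By \eqref{eq-infty},
\[
 f(\lambda)=-\int_0^\infty\theta(t)\me^{-\lambda t}\,\frac{\mathrm dt}t .
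\]
On the other hand,
\[
 \zeta_{L_X}(z)-\zeta_{L_\Omega}(z)-\tfrac12\zeta_{D^2}(z)
 =\frac1{\Gamma(z)}\int_0^\infty t^{z-1}\theta(t)\me^{-\lambda t}\dd t .
\]
The right side is holomorphic for $\operatorname{Re}z>-\frac12$, and its
derivative at $0$ is $-f(\lambda)$. Therefore
$\detz L_X=\detz L_\Omega\cdot\detz(D^2)^{1/2}\cdot\me^{f(\lambda)}$.

Finally, $\zeta_{2D}(z)=2^{-z}\zeta_{D^2}(z/2)$. The expansion of
$\tr\me^{-tD^2}$ has no constant term, by (A2), so $\zeta_{D^2}(0)=0$. Hence
$\detz(2D)=\detz(D^2)^{1/2}$.
\end{proof}

\section{The $P(\phi)_2$ Model Satisfies Segal's Axioms}\label{sec-segal}

\subsection{Amplitudes and the Precise Statement}\label{sec-statement}

An \textsf{observable} on $\Omega$ is a Borel function on
$\mathcal D'(\Omega^\circ)$. The following definition gives a meaning to
\eqref{eq-heu}.

\begin{deef}
For $\varphi\in B_{\partial\Omega}$ and a nonnegative or bounded observable $F$,
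put $\A_\Omega^{\mathrm{free}}(\varphi)=\detz(L_\Omega)^{-1/2}\me^{-q_\Omega(\varphi)/2}$
and
\begin{equation}\label{eq-amp}
 \A_\Omega^F(\varphi)=\A_\Omega^{\mathrm{free}}(\varphi)\,
 \E\big[F(\phi_\Omega+\PI_\Omega\varphi)\,\me^{-S_\Omega(\PI_\Omega\varphi)}\big].
\end{equation}
The \textsf{amplitude} $\A_\Omega$ is the case $F=1$.
\end{deef}

\begin{thrmprime}
Let $m>0$, and let $P$ be a polynomial bounded from below.
\begin{enumerate}[(i)]
\item For every surface $\Omega$, the function
$\A_\Omega:B_{\partial\Omega}\to(0,\infty)$ is continuous and belongs to
$\Hi_{\partial\Omega}$. It is invariant under isometries of surfaces, and
$\A_{\Omega_1\sqcup\Omega_2}=\A_{\Omega_1}\otimes\A_{\Omega_2}$. For closed $M$ we
have $\A_M=Z_M$.
\item If $\partial\Omega=\Sigma\sqcup\Sigma^*\sqcup\Sigma_0$ and $\Omega/\rho$ is
obtained by sewing $\Sigma$ to $\Sigma^*$, then for every $\psi\in B_{\Sigma_0}$,
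\[
 \int\A_\Omega(\varphi,\varphi,\psi)\dd\widehat\mu_\Sigma(\varphi)
 =\A_{\Omega/\rho}(\psi).
\]
\item If the double $M$ of $\Omega$ along $\Sigma=\partial\Omega$ is smooth, then
\[
 \A_\Omega^2=\detz(L_M)^{-1/2}\,
 \frac{\mathrm d\,(\tau_\Sigma)_*\big(\me^{-S_M}\mu^M_{\mathrm{GFF}}\big)}
 {\mathrm d\widehat\mu_\Sigma}
\]
almost everywhere, where $\mu^M_{\mathrm{GFF}}$ is the law of $\phi_M$.
\item For a splitting $\partial\Omega=\Sigma_{\mathrm{in}}\sqcup\Sigma_{\mathrm{out}}$,
the operator $U_\Omega:\Hi_{\Sigma_{\mathrm{in}}}\to\Hi_{\Sigma_{\mathrm{out}}}$
with kernel $\A_\Omega$ is Hilbert--Schmidt. Exchanging the two ends gives its
adjoint. If the outgoing end of $\Omega_1$ is sewn to the incoming end of
$\Omega_2$, then $U_{\Omega_2\cup\Omega_1}=U_{\Omega_2}U_{\Omega_1}$. If sewing the
two remaining ends gives a closed surface $M$, then
$\tr(U_{\Omega_2}U_{\Omega_1})=Z_M$.
\end{enumerate}
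\end{thrmprime}

\begin{remk}
The formula in (iii) is the definition of the amplitude in \cite[\S6.3]{Lin}. The
collar convention of \cite[\S6.1]{Lin} makes all sewn surfaces and all doubles
smooth. So the theorem contains the main theorem of that paper, for the same
Hilbert spaces, amplitudes and partition functions. Orientations are not needed,
except as a way of labelling the ends.
\end{remk}

\begin{remk}
The integral in (ii) evaluates $\A_\Omega$ on a set of measure zero. This is not
ambiguous: by lemma \ref{lem-B}, a vector of $\Hi_{\partial\Omega}$ has at most one
continuous representative on $B_{\partial\Omega}$.
\end{remk}

\subsection{The Sewing Integral}

We return to the setting $X=\Omega/\rho$ of section \ref{sec-markov}. An observable
on $\Omega$ is also one on $X$, by restriction of distributions.

\begin{prop}\label{prop-sew}
Let $\psi\in B_{\Sigma_0}$, $h=\PI_X\psi$ and $a=h|_\Sigma$. For every observable
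$F\ge0$ on $\Omega$ and every Borel function $g\ge0$ on $B_\Sigma$,
\begin{equation}\label{eq-sew}
 \int g(\varphi)\,\A_\Omega^F(\varphi,\varphi,\psi)\dd\widehat\mu_\Sigma(\varphi)
 =\A_X^{\mathrm{free}}(\psi)\,
 \E\big[g(\tau_\Sigma\phi_X+a)\,F(\phi_X+h)\,\me^{-S_X(h)}\big].
\end{equation}
\end{prop}

\begin{proof}
Since $\Sigma\subset X^\circ$, the function $a$ belongs to $C^\infty(\Sigma)$ and
depends continuously on $\psi$. We claim that for all $\eta\in B_\Sigma$,
\begin{align}
 \PI_\Omega(a+\eta,a+\eta,\psi)&=h+T\eta,\label{eq-c1}\\
 q_\Omega(a+\eta,a+\eta,\psi)+4\ip{\eta,Da}+2\ip{a,Da}
 &=q_X(\psi)+q_\Omega(\eta,\eta,0).\label{eq-c2}
\end{align}
By continuity we may assume that $\eta$ and $\psi$ are smooth. Then both sides of
\eqref{eq-c1} have the same boundary values and are orthogonal to $W^1_0(\Omega)$,
so they agree. Next, $T\eta\in W^1_0(X)$ is orthogonal to $h$, so
$\En(h+T\eta)=\En(h)+\En(T\eta)$. Expressing the three energies by \eqref{eq-q}
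gives \eqref{eq-c2}.

Now substitute $\varphi=a+\eta$ on the left of \eqref{eq-sew}. The Cameron--Martin
formula contributes the factor $\exp(-2\ip{\eta,Da}-\ip{a,Da})$. By \eqref{eq-c1}
and \eqref{eq-c2}, the left side becomes
\[
 \frac{\me^{-q_X(\psi)/2}}{\big(\detz L_\Omega\,\detz(2D)\big)^{1/2}}
 \int g(\eta+a)\,\E\big[F(\phi_\Omega+T\eta+h)\,\me^{-S_\Omega(T\eta+h)}\big]\,
 \me^{-q_\Omega(\eta,\eta,0)/2}\dd\mu_\Sigma(\eta).
\]
By lemma \ref{lem-quad}, the measure in this integral is
$\detf(1+K)^{-1/2}\mu_Q$. By proposition \ref{prop-det}, the factors outside the
integral then combine to $\A_X^{\mathrm{free}}(\psi)$. By lemma \ref{lem-markov} and
proposition \ref{prop-local}, the integral against $\mu_Q$ is the expectation in
\eqref{eq-sew}.
\end{proof}

\subsection{Proof of Theorem 3$'$}

(i) Continuity and positivity follow from lemma \ref{lem-cyl} and proposition
\ref{prop-nelson}. The same two results give
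\[
 \A_\Omega(\varphi)^2\le C\,\me^{-q_\Omega(\varphi)}
 \exp\big(C\log^n(2+\nrm\varphi_B)\big).
\]
The form $2q_\Omega$ satisfies the hypotheses of lemma \ref{lem-quad}, because
$2\nrm\varphi_{1/2}^2+2q_\Omega(\varphi)=2\En(\PI_\Omega\varphi)$ is positive
definite. So $\me^{-q_\Omega}\mu_{\partial\Omega}$ is a finite multiple of a
Gaussian measure on $B_{\partial\Omega}$. Fernique's theorem gives
$\A_\Omega\in\Hi_{\partial\Omega}$.

Every ingredient of \eqref{eq-amp} is determined by the metric. On a disjoint
union the fields are independent, while the zeta functions, the forms $q$ and the
interactions add. For a closed surface, \eqref{eq-amp} is \eqref{eq-Z}.

(ii) Take $F=1$ and $g=1$ in \eqref{eq-sew}.

(iii) The double $M$ is obtained by sewing $\Omega\sqcup\Omega$. By (i) and
\eqref{eq-sew}, for every Borel $g\ge0$,
\[
 \int g\,\A_\Omega^2\dd\widehat\mu_\Sigma
 =\detz(L_M)^{-1/2}\,\E\big[g(\tau_\Sigma\phi_M)\,\me^{-S_M}\big].
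\]

(iv) A square-integrable kernel defines a Hilbert--Schmidt operator, and
transposing the kernel gives the adjoint. Apply (ii) to $\Omega_1\sqcup\Omega_2$,
sewn along one end or along both. In the first case the integral is the kernel of
$U_{\Omega_2}U_{\Omega_1}$. In the second it is the trace of this product of two
Hilbert--Schmidt operators. \qed

\section{Periodic Covers and the Transfer Operator}\label{sec-cover}

Let $M$, $\Omega$ and $M_N$ be as in theorem \ref{thm-free}, and put $U=U_\Omega$.
Let $\Omega^\ell$ be a chain of $\ell$ copies of $\Omega$. The seams are smooth,
because these chains lie in $M_\infty$. By theorem 3$'$(iv), $U_{\Omega^\ell}=U^\ell$
and $Z_{M_N}=\tr U^N$ for $N\ge2$.

\subsection{Spectral Gap and Free Energy}

The operator $U$ is compact and its kernel is strictly positive. Apply Jentzsch's
theorem (A7) to $U$ and to its adjoint $U^\dagger$. Their common spectral radius
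$\lambda_0>0$ has positive eigenfunctions $f$ and $f^\dagger$ respectively, which
we normalise by $\ip{f^\dagger,f}=1$. The hyperplane orthogonal to $f^\dagger$ is
invariant under $U$ and does not contain $f$. So on this hyperplane the spectral
radius of $U$ is less than $\lambda_0$. Hence, with $\Pi=\ip{f^\dagger,\cdot}f$,
there is $\alpha\in(0,1)$ such that
\begin{equation}\label{eq-gap}
 \nrm{\lambda_0^{-k}U^k-\Pi}\le C\alpha^k .
\end{equation}
Since $\lambda_0^{-k}U^k-\Pi=(\lambda_0^{1-k}U^{k-1}-\Pi)\lambda_0^{-1}U$, the same
bound holds in Hilbert--Schmidt norm for $k\ge1$. Thus for every Hilbert--Schmidt
operator $V$,
\begin{equation}\label{eq-trace}
 \lambda_0^{-k}\tr(VU^k)=\ip{f^\dagger,Vf}+O(\alpha^k).
\end{equation}
Taking $V=U$ proves theorem \ref{thm-free}.

\subsection{The Gibbs State}

A bounded observable $F$ with compact support in $M_\infty$ is an observable on
some block $\Omega^\ell$. Let $U^F$ be the operator with kernel
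$\A^F_{\Omega^\ell}$. It is Hilbert--Schmidt, because
$|\A^F_{\Omega^\ell}|\le\nrm F_\infty\A_{\Omega^\ell}$. For $N>\ell$, cut $M_N$ at
the two ends of the block. Proposition \ref{prop-sew} and \eqref{eq-trace} give
\[
 \frac{\E[F(\phi_{M_N})\me^{-S_{M_N}}]}{\E[\me^{-S_{M_N}}]}
 =\frac{\tr(U^FU^{N-\ell})}{\tr U^N}
 \;\longrightarrow\;\lambda_0^{-\ell}\ip{f^\dagger,U^Ff}=:\E_\infty[F].
\]
Let $F_1,F_2$ be bounded observables on the same block $\Omega^\ell$, and let
$k>\ell$. By proposition \ref{prop-sew} again,
\[
 \E_\infty[F_1F_2^{(k)}]
 =\lambda_0^{-k-\ell}\ip{f^\dagger,U^{F_2}U^{k-\ell}U^{F_1}f}.
\]
Replacing $U^{k-\ell}$ by $\lambda_0^{k-\ell}\Pi$ and using \eqref{eq-gap}, we
obtain
\begin{equation}\label{eq-mix}
 \big|\E_\infty[F_1F_2^{(k)}]-\E_\infty[F_1]\,\E_\infty[F_2]\big|
 \le C_\ell\,\alpha^k\,\nrm{U^{F_1}f}\,\nrm{(U^{F_2})^\dagger f^\dagger}.
\end{equation}
This is theorem \ref{thm-gap} for bounded observables.

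Suppose now that a reflection of $\Omega$ interchanges the two copies of each point
of the geodesic. Then $U=U^\dagger$, and we may take $f^\dagger=f$. The
Cauchy--Schwarz inequality gives, pointwise,
\[
 (U^Ff)^2\le(U^\ell f)(U^{F^2}f)=\lambda_0^\ell\,f\cdot U^{F^2}f .
\]
So $\nrm{U^Ff}^2\le\lambda_0^{2\ell}\,\E_\infty[F^2]$, and likewise for
$(U^F)^\dagger f$. The right side of \eqref{eq-mix} is therefore bounded by a
constant times $\alpha^k\E_\infty[F_1^2]^{1/2}\E_\infty[F_2^2]^{1/2}$. By
truncation, the estimate extends to square-integrable observables. This completes
the proof of theorem \ref{thm-gap}.

\appendix
\section{Classical Facts Used}\label{app}

\begin{enumerate}[({A}1)]
\item \textsf{Heat kernel} (\cite[ch.~2]{BGV} and the maximum principle). The kernel
of $\me^{-tL_\Omega}$ satisfies $0\le p_t(x,y)\le Ct^{-1}\me^{-m^2t/2}$ and
$\int p_t(x,y)\dd y\le\me^{-m^2t}$ for $t>0$. On a closed connected surface,
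$G_M(x,y)+\frac1{2\pi}\log d(x,y)$ extends continuously to $M\times M$.

\item \textsf{Heat trace} \cite{MS,Gilkey}. For a surface with geodesic boundary and
Gauss curvature $\mathcal K$, and for a union of circles, as $t\to0$,
\[
 \tr\me^{-t\Delta_\Omega}=\frac{|\Omega|}{4\pi t}
 -\frac{|\partial\Omega|}{8\sqrt{\pi t}}+\frac1{12\pi}\int_\Omega\mathcal K+O(\sqrt t),
 \qquad
 \tr\me^{-t\Delta_\Sigma}=\frac{|\Sigma|}{2\sqrt{\pi t}}+O(\sqrt t).
\]

\item \textsf{Sobolev spaces} \cite[chs.~4--5]{Taylor}. Restriction maps
$W^1(\Omega)$ continuously onto $W^{1/2}(\partial\Omega)$, and $W^1(\Omega)$ embeds
in $L^b(\Omega)$ for all $b<\infty$. Weak solutions of $(\Delta+m^2)u=0$ are smooth
in $\Omega^\circ$, and their $C^k$ norms on compact subsets are controlled by their
$L^2$ norms.

\item \textsf{Wick calculus} \cite[chs.~2, 3, 5]{Janson}. For jointly Gaussian
centred $Y,Y'$,
\[
 \E[\wick{Y^k}\,\wick{Y'^k}]=k!\,\E[YY']^k,\qquad
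 \E\big[\wick{Y^k}\,\me^{Y'-\E[Y'^2]/2}\big]=\E[YY']^k .
\]
The variables $\Exp(u)$ span a dense subspace of the square-integrable functions of
$\xi$. If $Y$ is an $L^2$ limit of polynomials of degree at most $2n$ in $\xi$, then
$\nrm Y_{L^b}\le(b-1)^n\nrm Y_{L^2}$ for $b\ge2$.

\item \textsf{Gaussian measures} \cite[chs.~2--3]{Bogachev}. Let $\mu$ be a centred
Gaussian measure on a separable Banach space, with Cameron--Martin space $H$. Its
support is the closure of $H$. For any orthonormal basis $(v_j)$ of $H$ and
independent standard normal $y_j$, the series $\sum y_jv_j$ converges almost surely
and has law $\mu$. The function $\me^{c\nrm\varphi^2}$ is integrable for some $c>0$
(Fernique). For $a\in H$ and Borel $F\ge0$ (Cameron--Martin),
\[
 \int F\dd\mu=\int F(a+\eta)\,\me^{-\ip{a,\eta}_H-\nrm a_H^2/2}\dd\mu(\eta).
\]
If $\kappa_j>-1$ and $\sum\kappa_j^2<\infty$, then
$\bigotimes N(0,(1+\kappa_j)^{-1})$ is equivalent to $\bigotimes N(0,1)$, and its
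density is the product of the one-dimensional densities (Kakutani).

\item \textsf{Traces} \cite[chs.~1--3]{Simon}. For a compact operator $A\ge0$ and an
orthogonal projection $\Pi$ of rank $N$, $\tr(\Pi A)$ is at most the sum of the $N$
largest eigenvalues of $A$ (Ky Fan). The map $K\mapsto\detf(1+K)$ is continuous in
trace norm, and the upper $N\times N$ blocks of a trace class matrix converge to it
in that norm.

\item \textsf{Jentzsch's theorem} \cite[theorem~V.6.6]{Schaefer}. Let $U$ be a
compact integral operator on $L^2$ of a finite measure, with kernel positive almost
everywhere. Its spectral radius is a positive eigenvalue. The eigenspace is spanned
by one function that is positive almost everywhere, and all other eigenvalues have
strictly smaller modulus.
\end{enumerate}

\end{document}
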